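\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A sharp trade-off between minimum and average size for rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aharoni and Howard conjectured that $t$ families of $k$-subsets of $[n]$ have a rainbow matching if each of them exceeds the Erd\H{o}s bound $M$. Frankl and Wang conjectured a formula for the largest total size of $m$ families with no rainbow matching of size $t$. For fixed $k$, large $n$ and all $2\le t\le n/k$, we prove one inequality that contains both statements. If $F_1,\ldots,F_t$ have no rainbow matching and $F_t$ is the smallest, then the other families miss at least $(\binom nk/M-1)|F_t|$ sets on average. This is best possible, and it proves the Frankl--Wang conjecture for fixed $k$, large $n$ and all $m$ and $t$.
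\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom Vk$ be the collection of $k$-subsets of a set $V$. The members of a family $F\subseteq\binom{[n]}k$ are called {\it edges}. A {\it matching} is a set of pairwise disjoint edges, and $\nu(F)$ is the largest size of a matching in $F$.

For $n\ge kt$, two large families satisfy $\nu(F)<t$. The {\it cover} consists of the $k$-sets meeting $[t-1]$, and the {\it clique} consists of the $k$-subsets of $[kt-1]$. The larger of the two has size
\[
M=\max\left\{\binom nk-\binom{n-t+1}k,\ \binom{kt-1}k\right\}.
\]
Erd\H{o}s \cite{Er} conjectured in 1965 that $\nu(F)<t$ implies $|F|\le M$. After a long line of work, including \cite{Fr13,FK,CLZ}, Chi, Sun and Wang \cite{CSW} proved this for fixed $k$ and large $t$. Iarovikova et al.\ \cite{IKK} then proved it whenever $n$ exceeds an absolute constant.

A {\it rainbow matching} of $F_1,\ldots,F_t$ is a choice of pairwise disjoint sets $E_i\in F_i$, $i\in[t]$. Aharoni and Howard \cite{AH}, and independently Huang, Loh and Sudakov \cite{HLS}, proposed the following.

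\begin{conjecture}\label{AH}
Let $n\ge kt$. If $F_1,\ldots,F_t\subseteq\binom{[n]}k$ and $|F_i|>M$ for all $i$, then these families have a rainbow matching.
\end{conjecture}

This was proved for $n>3k^2t$ in \cite{HLS}, and by Lu, Wang and Yu \cite{LWY} for fixed $k$, large $n$ and $n>2kt$. Recently Chi, Lu, Sun and Wang \cite{CLSW} settled it for fixed $k$ and large $t$, and Ling \cite{Ling} settled it for all but finitely many triples $(n,k,t)$.

Conjecture~\ref{AH} looks only at the smallest family, and says nothing once a single family has size at most $M$. A second extension of the conjecture of Erd\H{o}s looks at the total size instead. Frankl and Wang \cite{FW} made the following conjecture. It gives the multicolour Tur\'an number of a matching, in the sense of \cite{KSSV}.

\begin{conjecture}\label{FW}
Let $n\ge kt$ and $m\ge t$. If no $t$ of the families $A_1,\ldots,A_m\subseteq\binom{[n]}k$ have a rainbow matching, then
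\[
|A_1|+\cdots+|A_m|\le\max\left\{(t-1)\binom nk,\ mM\right\}.
\]
\end{conjecture}

The case $t=2$ is a theorem of Hilton \cite{Hi}, and Frankl and Wang proved their conjecture for $n\ge4k^2(t-1)$. Our main result is a common strengthening of the two conjectures. It holds for every $t$, up to and including perfect matchings.

\begin{theorem}\label{main}
For every $k\ge2$ there is $n_0$ such that the following holds for $n\ge n_0$ and $2\le t\le n/k$. If $F_1,\ldots,F_t\subseteq\binom{[n]}k$ have no rainbow matching and $F_t$ is a smallest one among them, then
\begin{equation}\label{eq:main}
\frac1{t-1}\sum_{i=1}^{t-1}\left(\binom nk-|F_i|\right)\ \ge\ \left(\frac{\binom nk}{M}-1\right)|F_t|.
\end{equation}
\end{theorem}

Equality holds when all the families equal the larger of the cover and the clique. It also holds when $F_t$ is empty and the others are complete. Consider the possible pairs consisting of $|F_t|$ and the average size of the other families. By \eqref{eq:main}, their convex hull is exactly the triangle with vertices $(0,0)$, $(0,\binom nk)$ and $(M,M)$.

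The left side of \eqref{eq:main} is at most $\binom nk-|F_t|$. Hence \eqref{eq:main} gives $|F_t|\le M$, which is Conjecture~\ref{AH}. It also yields the following.

\begin{corollary}\label{cor}
For every $k\ge2$ and $n\ge n_0(k)$, Conjecture~\ref{FW} holds for all $2\le t\le n/k$ and all $m\ge t$.
\end{corollary}

The closest earlier inequalities are those of Frankl \cite{Fr13} and of Frankl and Kupavskii \cite{FK} for nested families $F_1\supseteq\cdots\supseteq F_t$. They come from intersecting the families with a random matching. Theorem~\ref{main} needs no nesting and has the optimal coefficient.

When the cover is the larger construction, we can also let $k$ grow in Corollary~\ref{cor}. Let ${\rm ex}(n,k,t)$ be the largest size of a family $F\subseteq\binom{[n]}k$ with $\nu(F)<t$.

\begin{theorem}\label{transfer}
For all $k,t\ge2$, under the hypotheses of Conjecture~\ref{FW},
\[
\sum_{i=1}^m|A_i|\le\max\left\{m,\ \frac{(t-1)\binom nk}{\binom nk-\binom{n-t+1}k}\right\}{\rm ex}(n,k,t).
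\]
\end{theorem}

Thus Conjecture~\ref{FW} holds whenever the cover has size ${\rm ex}(n,k,t)$. By \cite{IKK}, this is the case for all $k$ and $t$ such that the cover is at least as large as the clique, once $n$ exceeds an absolute constant. We do not prove Theorem~\ref{main} with $n_0$ independent of $k$. Nor do we settle the finitely many open cases of Conjecture~\ref{AH}.

As in \cite{LWY}, we treat families near an extremal configuration separately. In Section 2 we reduce Theorem~\ref{main} to systems all of whose proper subsystems have rainbow matchings, and we prove Corollary~\ref{cor} and Theorem~\ref{transfer}. Section 3 handles the case $t=o(n)$ and systems close to the cover. Section 4 handles systems close to the clique, using an inequality of Frankl. The main new step is in Section 5, where we extend the tail inequality of Chi, Sun and Wang \cite{CSW} from a fixed threshold to an arbitrary random threshold. Their inequality is the only deep result used for Theorem~\ref{main}. In Section 6 we apply the extension to a fractional cover and finish the proof.

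\section{Notation and reduction}

Put $s=t-1$, $B=\binom nk$ and $\Delta=\binom{n-1}{k-1}$. Let $S_0=0$ and, for $1\le j\le s$, let
\[
S_j=B-\binom{n-j}k,\qquad K_j=\binom{kj+k-1}k,\qquad
\lambda_j=j\left(\frac{B}{\max\{S_j,K_j\}}-1\right).
\]
Note that $S_j=\sum_{v=1}^j\binom{n-v}{k-1}$. Inequality \eqref{eq:main} can be written as
\begin{equation}\label{eq:lambda}
\sum_{i=1}^s|F_i|+\lambda_s|F_t|\le sB.
\end{equation}

\noindent\textbf{Proof of Corollary~\ref{cor}.}
Order the families by decreasing size, and apply Theorem~\ref{main} to the first $t$. This gives $|A_t|\le M$ and
\[
\sum_{i=1}^m|A_i|\le\sum_{i=1}^s|A_i|+(m-s)|A_t|\le sB+(m-s-\lambda_s)|A_t|.
\]
The right side is linear in $|A_t|$. It equals $sB$ at $0$ and $mM$ at $M$. \qed

\medskip

The next proof is a discrete form of the first step in Section 5.

\medskip

\noindent\textbf{Proof of Theorem~\ref{transfer}.}
Let $c(E)$ be the number of indices $i$ with $E\in A_i$. Choose distinct vertices $v_1,\ldots,v_s$ uniformly at random. Let $F$ consist of the sets $E$ with $c(E)\ge t$, together with the sets $E$ with $1\le c(E)\le s$ that meet $\{v_1,\ldots,v_{c(E)}\}$.

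Suppose that $E_1,\ldots,E_t\in F$ are pairwise disjoint and $c(E_1)\le\cdots\le c(E_t)$. For $j\le s$, at most $j$ of these sets have $c(E_i)\le j$. Hence $c(E_j)\ge j$ for all $j\in[t]$, and we can greedily assign the sets to distinct families containing them. This is impossible, so $\nu(F)<t$.

Since $S_j$ is concave in $j$, a set with $c(E)=j\le s$ lies in $F$ with probability $S_j/B\ge jS_s/(sB)$. A set with $c(E)\ge t$ lies in $F$ with probability $1\ge c(E)/m$. Therefore $\E|F|\ge\sum_Ec(E)/\max\{m,sB/S_s\}$, and the theorem follows. \qed

\begin{lemma}\label{mono}
If $n\ge kt$, then $\lambda_1\ge\cdots\ge\lambda_s\ge1$.
\end{lemma}

\pf The function $\varphi(j)=B/\binom{n-j}k=\prod_{i=0}^{k-1}\frac{n-i}{n-i-j}$ is convex on $[0,s]$, and $\varphi(0)=1$. So $j(B/S_j-1)=j/(\varphi(j)-1)$ is non-increasing. Since $K_j=j\binom{kj+k-1}{k-1}$, the quantity $j(B/K_j-1)$ is non-increasing too, and $\lambda_j$ is the minimum of the two. Finally, $S_s$ and $K_s$ are both at most $s\Delta\le sB/t$, which gives $\lambda_s\ge1$. \qed

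\medskip

A family is {\it shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. Applying the usual shifts to all the families simultaneously preserves their sizes and creates no rainbow matching \cite{HLS}. The following criterion is standard; see \cite[Lemma 2.1]{Ling}.

\begin{lemma}\label{prefix}
Let $F_1,\ldots,F_t\subseteq\binom{[n]}k$ be shifted. If there are $E_i\in F_i$ with $\sum_i|E_i\cap[v]|\le v$ for all $v\in[n]$, then the families have a rainbow matching.
\end{lemma}

\pf List the $kt$ vertices of $E_1,\ldots,E_t$, with repetitions, in non-decreasing order. The $j$th entry is at least $j$, and we replace it by $j$. The resulting $k$-sets are disjoint, and they are edges because the families are shifted. \qed

\medskip

Call $\mathcal F=(F_1,\ldots,F_t)$ {\it critical} if it satisfies the following conditions.
\begin{itemize}
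\item The families are shifted, $F_t$ is a smallest one, and $2\le t\le n/k$.
\item $\mathcal F$ has no rainbow matching and violates \eqref{eq:lambda}.
\item Every proper subsystem of $\mathcal F$ has a rainbow matching.
\end{itemize}

\begin{lemma}\label{critical}
If the conclusion of Theorem~\ref{main} fails for $n$, $k$ and some $t$, then there is a critical system in $\binom{[n]}k$.
\end{lemma}

\pf Take a counterexample with $t$ minimum, and shift it. No family is empty, since \eqref{eq:lambda} is trivial when $|F_t|=0$. Suppose that a proper subsystem with $j+1$ families has no rainbow matching. Then $j\ge1$. By the minimality of $t$, the $j$ largest of these families miss at least $\lambda_j|F_t|\ge\lambda_s|F_t|$ sets in total. We may take these $j$ families to be among $F_1,\ldots,F_s$, so \eqref{eq:lambda} holds, a contradiction. \qed

\medskip

Fix $k\ge2$ from now on. If Theorem~\ref{main} fails, then there is a sequence of critical systems with $n\to\infty$. After passing to a subsequence, we have
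\[
t/n\to x\in[0,1/k]\qquad\text{and}\qquad|F_t|/B\to a\in[0,1].
\]
We call this a {\it critical sequence}, and we will show that none exists. Asymptotic notation refers to this sequence and is uniform over the families concerned. We say that $F$ {\it almost contains} $G$ if $|G\setminus F|=o(n^k)$.

\section{The extremal case: $\mathcal F$ is close to the cover}

Let $\mathcal S$ be the family of $k$-sets meeting $[s]$. Following the classical approach (see \cite{HLS}), we build edges around vertices of large degree.

\begin{lemma}\label{cover}
No critical sequence satisfies either of the following.
\begin{itemize}
\item[$(i)$] $x=0$.
\item[$(ii)$] $0<x<1/k$, $a\ge1-(1-x)^k$, and all but $o(n)$ of the families almost contain $\mathcal S$.
\end{itemize}
\end{lemma}

\pf We begin with some preparation for case $(ii)$. There are $\xi=o(1)$ with $\xi n\ge1$ and a set $I$ of $t-o(n)$ indices such that $|\mathcal S\setminus F_i|\le\xi^2n^k$ for $i\in I$. Put $q=s-\lceil\xi n\rceil$.

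Let $i\in I$ and $T\in\binom{[n]\setminus[t]}{k-1}$. If $T\cup\{q\}\notin F_i$, then $T\cup\{v\}\notin F_i$ for $q\le v\le s$. So there are at most $\xi n^{k-1}$ such sets $T$. Every other $T$ forms an edge of $F_i$ with each vertex of $[q]$. This gives the following.

\medskip

\textbf{Observation 1:} In case $(ii)$, suppose that $o(n)$ families have been given pairwise disjoint edges. Suppose that every other family has its index in $I$ and has been given its own vertex of $[q]$ outside these edges. Then $\mathcal F$ has a rainbow matching.

\medskip

Indeed, extend these vertices one at a time by $(k-1)$-subsets of $[n]\setminus[t]$. At most $(k-1)t+o(n)$ vertices of $[n]\setminus[t]$ are ever used, so at least $(1-kx-o(1))n$ remain free. Thus each step offers $\Omega(n^{k-1})$ sets, of which only $o(n^{k-1})$ fail to give an edge.

\medskip

\textbf{Claim 1.} In case $(ii)$, every $F_j$ almost contains $\mathcal S$.

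Take a rainbow matching of the $s$ families other than $F_j$. Let $P_0$ be the set of its edges chosen for indices outside $I$, and let $p$ be the number of vertices of $[q]$ not covered by $P_0$. At most $p$ of the other edges meet $[q]$. We may therefore add to $P_0$ some of the edges avoiding $[q]$ and obtain a set $P$ with
\[
s-|P|\le p\qquad\text{and}\qquad|P|\le\max\{|P_0|,s-p\}=o(n).
\]
Suppose that an edge of $F_j$ avoids both $[q]$ and the edges of $P$. Then the remaining $s-|P|$ families can be given distinct uncovered vertices of $[q]$, and Observation 1 yields a rainbow matching. So there is no such edge, and $|F_j\setminus\mathcal S|=o(n^k)$. Since $|F_j|\ge|F_t|\ge|\mathcal S|-o(n^k)$, Claim 1 follows.

\medskip

By Claim 1, after changing $\xi$ and $q$ we may take $I=[t]$ in case $(ii)$. In case $(i)$ put $q=0$. In both cases $t-q=o(n)$. Define
\[
L_i(v)=\{E\setminus\{v\}:E\in F_i,\ \min E=v\}.
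\]
As $F_i$ is shifted, $L_i(1)\supseteq L_i(2)\supseteq\cdots$. Let $\varepsilon=1/(100k)$. Let $h_i$ be the largest $v\in[t]$ with $|L_i(v)|>\varepsilon\Delta$, or $0$ if there is none, and put $h=\min_ih_i$.

Since $(1-x)^{k-1}>1/e$, for large $n$ we have
\begin{equation}\label{eq:third}
\binom{n-s}{k-1}\ge\binom{n-t}{k-1}\ge\Delta/3.
\end{equation}
In case $(ii)$ we have $|L_i(q)|\ge\binom{n-t}{k-1}-o(n^{k-1})$ for all $i$. Hence $h\ge q$ in both cases.

\medskip

\textbf{Claim 2.} Suppose that at most $t-h$ families have been given pairwise disjoint edges. Suppose that every other family $F_i$ has been given its own vertex $v_i\le h_i$ outside these edges. Then $\mathcal F$ has a rainbow matching.

First extend the $o(n)$ vertices $v_i>q$, one at a time, by members of $L_i(v_i)$. These members avoid $[q]$, and only $o(n)$ vertices outside $[q]$ are ever used or assigned. Thus only $o(\Delta)$ of the more than $\varepsilon\Delta$ choices are blocked. In case $(i)$ we are now done, and in case $(ii)$ we finish by Observation 1. This proves Claim 2.

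\medskip

Claim 2 shows that $h\le s$. Put $y=s-h$, so that $0\le y=o(n)$.

\medskip

\textbf{Claim 3.} At most $y$ indices $i$ have $h_i=t$, and every edge of every $F_j$ meets $[h+ky]$.

If $y+1$ families have $h_i=t$, give them the vertices $h+1,\ldots,t$, and give the other $h$ families the vertices of $[h]$. By Claim 2 this yields a rainbow matching, which is impossible.

For the second assertion, take a rainbow matching of the families other than $F_j$. At least $y$ of its edges avoid $[h]$. Keep exactly $y$ of these, and let $Y$ be their union. If an edge of $F_j$ avoids $[h+ky]$, then $F_j$ contains every $k$-subset of $[h+ky+k]$, and one of these avoids $[h]\cup Y$. Now $y+1$ families have disjoint edges, and the other $h$ can be given the vertices of $[h]$. Claim 2 again gives a contradiction, which proves Claim 3.

\medskip

By Claim 3, $|F_i|=\sum_{v\le h+ky}|L_i(v)|$. Hence
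\[
|F_i|\le S_{h_i}+ky\varepsilon\Delta\ \text{ if }h_i\le s,\qquad\quad|F_i|\le S_s+ky\Delta\ \text{ if }h_i=t.
\]
Sum these bounds over $i\le s$. Also compare $F_t$ with a family having $h_i=h$, and use \eqref{eq:third}. We get
\[
\sum_{i=1}^s|F_i|\le sS_s+y\Delta\left(\frac s{100}+ky\right),\qquad
|F_t|\le S_h+\frac{y\Delta}{100}\le S_s-\frac{3y\Delta}{10}.
\]
Let $g=s(B/S_s-1)\ge\lambda_s$. Since $S_s\le s\Delta$ and $(1-x)^k\ge1/4$, for large $n$ we have $g\ge\binom{n-s}k/\Delta\ge n/(5k)$. Therefore
\[
\sum_{i=1}^s|F_i|+g|F_t|\le(s+g)S_s+y\Delta\left(\frac n{100k}+o(n)-\frac{3n}{50k}\right)\le(s+g)S_s=sB.
\]
So \eqref{eq:lambda} holds, a contradiction. \qed

\section{The extremal case: $\mathcal F$ is close to the clique}

When very few vertices are left over, a greedy argument cannot finish the matching. We use instead an inequality of Frankl \cite{Fr19} for the binomial norm
\[
\|D\|=\sum_{A\in D}\binom{|V|}{|A|}^{-1}\qquad(D\subseteq2^V).
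\]
Its short proof is included. Here the empty set may be chosen more than once in a rainbow matching.

\begin{lemma}[Frankl]\label{norm}
If $G_1,\ldots,G_p\subseteq2^V$ have no rainbow matching, then $\sum_i\|2^V\setminus G_i\|\ge|V|+1$.
\end{lemma}

\pf Some family, say $G_1$, does not contain $\emptyset$. This settles the case $V=\emptyset$, and we use induction on $|V|$. For $v\in V$, replace $G_1$ by $\{A\subseteq V\setminus\{v\}:A\cup\{v\}\in G_1\}$, and restrict the other families to $V\setminus\{v\}$. The new families have no rainbow matching, so the norms of their complements sum to at least $|V|$.

Now average over $v$. The average norm of the first complement is $\|2^V\setminus G_1\|-1$. For $i\ge2$, the average norm of the $i$th complement is at most $\|2^V\setminus G_i\|$. The lemma follows. \qed

\begin{lemma}\label{levels}
Let $|V|\ge k$ and $0<\eta<1$. Suppose that $G_1,\ldots,G_p\subseteq2^V$ are closed under taking supersets and have no rainbow matching. Let $g_{i,j}$ be the proportion of $j$-subsets of $V$ that lie in $G_i$. If $g_{i,k}\ge1-\eta$ for all $i$, then
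\[
\sum_{i=1}^p(1-g_{i,k})\ge(1-\eta^{1/k})\Big(|V|+1-kp+\sum_{i=1}^p\sum_{j<k}g_{i,j}\Big).
\]
\end{lemma}

\pf By a standard consequence of the Kruskal--Katona theorem \cite{BT}, we have $1-g_{i,j}\le(1-g_{i,k})^{j/k}$ for $j\ge k$. Summing a geometric series gives
\[
\|2^V\setminus G_i\|\le k-\sum_{j<k}g_{i,j}+\frac{1-g_{i,k}}{1-\eta^{1/k}}.
\]
Now apply Lemma~\ref{norm}. \qed

\medskip

We first treat the cases in which most families are nearly complete but $F_t$ is not.

\begin{lemma}\label{dense}
No critical sequence has $x>0$ and $a=0$, and none has $x=1/k$ and $a<1$.
\end{lemma}

\pf Put $r=n-kt+1\ge1$. Then $B/K_s=\prod_{i=0}^{k-1}\left(1+\frac r{kt-1-i}\right)\le\left(1+\frac r{ks}\right)^k$, so
\[
\lambda_s\le s\left(\frac B{K_s}-1\right)\le r\left(1+\frac r{ks}\right)^{k-1}=\big((kx)^{1-k}+o(1)\big)r.
\]
Let $d_i=1-|F_i|/B$. In both cases of the lemma $(kx)^{1-k}a=a<1$. As \eqref{eq:lambda} fails,
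\begin{equation}\label{eq:few}
\sum_{i=1}^sd_i<(a+o(1))r.
\end{equation}
The right side is $o(n)$, because either $a=0$ or $r=o(n)$.

Fix $0<\eta<1-a$ with $1-(2\eta)^{1/k}>a$. Let $b$ be the number of families with $d_i>\eta$. Then $b=o(n)$, and $F_t$ is one of these families. They form a proper subsystem, so they have a rainbow matching. Let $V$ be the set of the $n-kb$ vertices that it leaves uncovered.

The other $t-b$ families, restricted to $V$, have no rainbow matching. Such a family $F_i$ misses a proportion at most $(1+o(1))d_i\le2\eta$ of $\binom Vk$. Apply Lemma~\ref{levels} to their upward closures in $2^V$. Since $|V|+1-k(t-b)=r$, we obtain
\[
(1+o(1))\sum_{i=1}^sd_i\ge(1-(2\eta)^{1/k})r.
\]
This contradicts \eqref{eq:few}. \qed

\begin{lemma}\label{clique}
No critical sequence has all of the following properties: $(kx)^k>3/5$, $a\ge(kx)^k$, and all but $o(n)$ of the families almost contain $\binom{[kt-1]}k$.
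\end{lemma}

\pf Put $N=kt-1$, $K=K_s=\binom Nk$ and $\eta=4^{-k}/2$. Since $K/B\to(kx)^k$, we have $B-K\le2K/3$ for large $n$. Let $d_i$ be the proportion of $\binom{[N]}k$ missing from $F_i$. Call $i$ {\it good} if $d_i\le\eta$, and {\it bad} otherwise. The number $b$ of bad indices is $o(n)$.

If $i$ is bad, then $F_i$ has at least $|F_i|-(1-\eta)K\ge(\eta-o(1))K$ edges not contained in $[N]$. For each bad $i$ in turn, choose such an edge uniformly at random among those disjoint from the edges already chosen. There are always at least $\eta K/2$ choices. Hence any given vertex is covered with probability at most $2b\Delta/(\eta K)=o(1)$. Let $V$ be the set of uncovered vertices of $[N]$. Then $|V|=(1-o(1))N$ and $|V|\ge N-(k-1)b$, so
\[
|V|+1-k(t-b)\ge b.
\]

For good $i$, let $T_i=\{E\cap[N]:E\in F_i\}$, and let $G_i$ consist of the subsets of $V$ that contain a member of $T_i$. The families $G_i$ have no rainbow matching. Otherwise we would obtain edges $E_i\in F_i$, $i\in[t]$, whose intersections with $[N]$ are pairwise disjoint. These satisfy the hypothesis of Lemma~\ref{prefix}, which is automatic for $v\ge kt$.

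For $0\le j<k$, let $f_{i,j}$ be the proportion of $j$-subsets of $[N]$ that lie in $T_i$. Each of these subsets lies inside $V$ with probability $1-o(1)$. In the notation of Lemma~\ref{levels}, we therefore have
\[
\E g_{i,j}\ge(1-o(1))f_{i,j}\qquad\text{and}\qquad1-g_{i,k}\le(1+o(1))d_i\le4^{-k}.
\]
Applying that lemma and taking expectations, we get
\begin{equation}\label{eq:markov}
b+\sum_{i\text{ good}}\sum_{j<k}f_{i,j}\le\left(\frac43+o(1)\right)\sum_{i\text{ good}}d_i.
\end{equation}

For each $j<k$, at most $B-K\le2K/3$ of the $k$-sets have exactly $j$ vertices in $[N]$. Thus $|F_i|\le K(1-d_i+\frac23\sum_{j<k}f_{i,j})$ for good $i$, while $|F_i|\le K+\frac23K$ for bad $i$. By \eqref{eq:markov},
\[
\sum_{i=1}^t|F_i|-tK\le\left(\frac89-1+o(1)\right)K\sum_{i\text{ good}}d_i\le0.
\]
In particular $|F_t|\le K$. Since $\lambda_s\ge1$, it follows that
\[
\sum_{i=1}^s|F_i|+\lambda_s|F_t|=\sum_{i=1}^t|F_i|+(\lambda_s-1)|F_t|\le(s+\lambda_s)K\le sB,
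\]
a contradiction. \qed

\section{Random thresholds}

For $0\le x\le1/k$ let
\[
\Phi(x)=\max\{1-(1-x)^k,\ (kx)^k\}.
\]
This function is strictly increasing. Its two terms agree at a unique $\beta\in(0,1/k)$. The first is larger on $(0,\beta)$, and the second on $(\beta,1/k]$.

The binomial theorem gives $(k+\frac12)^k-(k-\frac12)^k\ge k^k$. Hence $\beta\ge1/(k+\frac12)$, and
\begin{equation}\label{eq:beta}
(k\beta)^k>e^{-1/2}>3/5.
\end{equation}
The following is part of Theorem 1.2 in \cite{CSW}. It settles a conjecture of \L uczak, Mieczkowska and \v Sileikis.

\begin{theorem}[Chi, Sun and Wang]\label{CSW}
Let $0<x<1/k$, and let $X_1,\ldots,X_k$ be independent copies of a nonnegative random variable $X$ with $\E X\le x$. Then $\Pb(X_1+\cdots+X_k\ge1)\le\Phi(x)$. Equality holds only in the following two cases.
\begin{itemize}
\item[$(a)$] $x\le\beta$, $X\in\{0,1\}$ almost surely, and $\Pb(X=1)=x$.
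\item[$(b)$] $x\ge\beta$, $X\in\{0,1/k\}$ almost surely, and $\Pb(X=1/k)=kx$.
\end{itemize}
\end{theorem}

Families of different sizes will correspond to different thresholds for the same sum. We therefore need a version of Theorem~\ref{CSW} in which the threshold is random.

\begin{lemma}\label{threshold}
Let $0<x<1/k$ and $\alpha=\Phi(x)$. Let $X\ge0$ and $\Theta\in[0,1]$ be random variables with $\E X\le x\,\E\Theta$. Let $Z$ be a sum of $k$ independent copies of $X$, independent of $\Theta$. Put $p=\Pb(Z\ge1)$ and $d=\Pb(Z<\Theta)$. Then
\begin{equation}\label{eq:threshold}
d\ge(1/\alpha-1)p.
\end{equation}
If equality holds and $p>0$, then $\Theta=1$ almost surely and $p=\alpha$.
\end{lemma}

\pf Assume that $p>0$ and $d\le(1/\alpha-1)p$. It suffices to show that $\Theta=1$ almost surely and $p=\alpha$, because then $d=1-\alpha$ and \eqref{eq:threshold} holds with equality.

\medskip

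\textbf{Case 1.} $x\le\beta$.

Write $Z=X_1+\cdots+X_k$. Independently {\it mark} each index with probability $x$, and take independent copies $\Theta_1,\ldots,\Theta_k$ of $\Theta$. Let $J_i=1-\Theta_i$ if $i$ is marked, and $J_i=0$ otherwise. The variables $Y_i=X_i+J_i$ are independent, identically distributed and nonnegative, with $\E Y_i\le x$.

With probability $(1-x)^k=1-\alpha$ no index is marked, and then $\sum_iY_i=Z$. If $i$ is the first marked index, then $\sum_jY_j\ge Z+1-\Theta_i$. Hence
\[
\Pb\Big(\sum_iY_i\ge1\Big)\ge(1-\alpha)p+\alpha(1-d)\ge\alpha.
\]
So equality holds in Theorem~\ref{CSW}, and $Y_1$ takes exactly two values, one of which is $0$.

It follows that both $X_1$ and $J_1$ have an atom at $0$. Since $p>0$, the support of $X_1$ contains some $u>0$. If the support of $J_1$ contained some $u'>0$, then the support of $Y_1$ would contain $0$, $u$ and $u+u'$. Thus $J_1=0$ and $\Theta=1$ almost surely.

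Now $1-p=d\le(1/\alpha-1)p$ gives $p\ge\alpha$, and Theorem~\ref{CSW} gives $p\le\alpha$. This proves the lemma for $x\le\beta$.

\medskip

\textbf{Case 2.} $x>\beta$.

Put $\mu=\E\Theta$, which is positive since $p>0$. Put $\theta_*=x\mu/\beta>\mu$, and for $\theta\ge0$ define
\[
G(\theta)=\Pb(Z<\theta),\qquad w(\theta)=\left(\frac\theta{kx\mu}\right)^k-1.
\]
Then $d=\E G(\Theta)$, $w(\mu)=1/\alpha-1$ and $w(\theta_*)=1/\Phi(\beta)-1$. The function $p\,w$ is strictly convex. Let $\ell$ be its tangent line at $\mu$. Our assumption says that $d\le\ell(\mu)$. We show that $G$ lies above $\ell$ on $[0,1]$.

First let $\theta\le\min\{\theta_*,1\}$. We claim that $G(\theta)\ge p\,w(\theta)$. This is trivial if $w(\theta)\le0$. Otherwise $x\mu/\theta\in[\beta,1/k)$, and Theorem~\ref{CSW} applied to $X/\theta$ gives $1-G(\theta)\le1/(1+w(\theta))$. Therefore
\[
G(\theta)\ge w(\theta)(1-G(\theta))\ge p\,w(\theta),
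\]
as claimed. Thus $G(\theta)\ge\ell(\theta)$, with strict inequality unless $\theta=\mu$.

Next let $\theta_*<\theta\le1$. Choose $\tau\in(0,1)$ with $(1-\tau)\mu+\tau\theta=\theta_*$. Let $\Theta'$ equal $\theta$ with probability $\tau$, and equal $\Theta$ otherwise. Then $\E X\le x\mu=\beta\,\E\Theta'$. By Case 1, we may apply \eqref{eq:threshold} with $\beta$ and $\Theta'$ in place of $x$ and $\Theta$. This yields
\[
(1-\tau)d+\tau G(\theta)\ge p\,w(\theta_*)>\ell(\theta_*)=(1-\tau)\ell(\mu)+\tau\ell(\theta).
\]
Since $d\le\ell(\mu)$, we get $G(\theta)>\ell(\theta)$.

We have shown that $G\ge\ell$ on $[0,1]$, strictly except possibly at $\mu$. But $\E G(\Theta)=d\le\ell(\mu)=\E\ell(\Theta)$, so $\Theta=\mu$ almost surely. Theorem~\ref{CSW} applied to $X/\mu$ now gives $(1/\alpha-1)p\ge G(\mu)\ge1-\alpha$, and so $p\ge\alpha$. On the other hand $p\le\Phi(x\mu)$. As $\Phi$ is strictly increasing, $\mu=1$ and $p=\alpha$. \qed

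\section{Fractional covers}

In this section we complete the proof of Theorem~\ref{main}. The passage from matchings to sums of random variables through a fractional cover goes back to Alon et al.\ \cite{AFHRS}. The version below, with one threshold for each family, is due to Ling \cite[Section 3.1]{Ling}. We include the proof because our families may be much smaller than his.

\begin{lemma}\label{frac}
Along a critical sequence with $x,a>0$, there are weights $1\ge y_1\ge\cdots\ge y_n\ge0$ and thresholds $\theta_1,\ldots,\theta_t\in[0,1]$ with $\max_i\theta_i=1$ such that
\[
\sum_{v=1}^ny_v\le\sum_{i=1}^t\theta_i+o(n)\qquad\text{and}\qquad\sum_{v\in E}y_v\ge\theta_i\ \text{ for all }i\in[t],\ E\in F_i.
\]
\end{lemma}

\pf Let $h=\lceil n^{2/3}\rceil$, and let $F_i'$ consist of the edges of $F_i$ avoiding $[h]$. Since $a>0$, no $F_i'$ is empty for large $n$.

Suppose that there are random edges $E_i\in F_i'$ with $\sum_i\E|E_i\cap[v]|\le v-h$ for all $v>h$. We may take them to be independent. By Hoeffding's inequality, the probability that $\sum_i|E_i\cap[v]|>v$ for some $v$ is at most $n\exp(-2h^2/(tk^2))<1$. Then Lemma~\ref{prefix} gives a rainbow matching, which is impossible.

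Thus the compact convex set of possible vectors $(\sum_i\E|E_i\cap[v]|)_{h<v\le n}$ is disjoint from $\{z:z_v\le v-h\text{ for all }v\}$. Separating these two sets, we obtain numbers $u_v\ge0$, $h<v\le n$, with
\[
\sum_{i=1}^t\min_{E\in F_i'}\sum_{v>h}u_v|E\cap[v]|>\sum_{v>h}u_v(v-h).
\]
Put $c_v=\sum_{v'\ge v}u_{v'}$ and $b_i=\min_{E\in F_i'}\sum_{v\in E}c_v$. The last inequality says that $\sum_ib_i>\sum_{v>h}c_v$, so $b=\max_ib_i>0$. Take $\theta_i=b_i/b$. Take $y_v=1$ for $v\le h$, and $y_v=\min\{1,c_v/b\}$ for $v>h$. These numbers have the required properties. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{main}.}
Suppose that the theorem fails, and take a critical sequence. By Lemma~\ref{cover}$(i)$ we have $x>0$, and by Lemma~\ref{dense} we have $a>0$. If $x=1/k$, then Lemma~\ref{dense} gives $a=1$, which contradicts Lemma~\ref{clique}. Hence $0<x<1/k$, and $M/B\to\alpha:=\Phi(x)<1$.

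Take the weights and thresholds from Lemma~\ref{frac}. Let $X_n$ be the weight of a uniformly random vertex, and let $\Theta_n$ be the threshold of a uniformly random family. Let $Z_n$ be a sum of $k$ independent copies of $X_n$, independent of $\Theta_n$. Since $k$ independent random vertices are distinct with probability $1-o(1)$, we have
\[
|F_i|/B\le\Pb(Z_n\ge\theta_i)+o(1)\qquad(i\in[t]).
\]
Some $\theta_i$ equals $1$, so $\Pb(Z_n\ge1)\ge a-o(1)$. Averaging over $i$, and using $t\to\infty$ and the failure of \eqref{eq:main}, we also get
\[
\Pb(Z_n<\Theta_n)\le\frac1t\sum_{i=1}^t\left(1-\frac{|F_i|}B\right)+o(1)\le(1/\alpha-1)a+o(1).
\]

Pass to a subsequence along which $X_n$ and $\Theta_n$ converge in distribution to $X$ and $\Theta$. Then $\E X\le x\,\E\Theta$. Define $Z$, $p$ and $d$ as in Lemma~\ref{threshold}. The condition $Z\ge1$ is closed and the condition $Z<\Theta$ is open. So the portmanteau theorem gives $p\ge a>0$ and
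\[
d\le(1/\alpha-1)a\le(1/\alpha-1)p.
\]
By Lemma~\ref{threshold}, $\Theta=1$ almost surely and $p=\alpha$. Thus $d=1-\alpha$, and the last display forces $a=\alpha$. Moreover, $X$ is as in $(a)$ or $(b)$ of Theorem~\ref{CSW}. Since $\Theta=1$, all but $o(n)$ of the thresholds exceed $1-1/(2k)$. Let $F_i$ be any family with such a threshold.

\medskip

\textbf{Case 1.} $X$ is as in $(a)$, so $a=1-(1-x)^k$.

The weights are non-increasing, so there is $\gamma=o(1)$ such that $y_v\le\gamma$ for $v>s+\gamma n$. An edge of $F_i$ has weight more than $k\gamma$, and hence has a vertex $v\le s+\gamma n$. Therefore only $o(n^k)$ edges of $F_i$ avoid $[s]$. As $|F_i|\ge S_s-o(n^k)$, the family $F_i$ almost contains the cover. This contradicts Lemma~\ref{cover}$(ii)$.

\medskip

\textbf{Case 2.} $X$ is as in $(b)$, so $x\ge\beta$ and $a=(kx)^k$.

Now there is $\gamma=o(1)$ such that $y_v\le1/k+\gamma$ for $v>\gamma n$, and $y_v\le\gamma$ for $v>kt+\gamma n$. Consider a $k$-set all of whose vertices exceed $\gamma n$, and one of whose vertices exceeds $kt+\gamma n$. Its weight is at most $1-1/k+k\gamma<\theta_i$, so it is not an edge of $F_i$. Therefore only $o(n^k)$ edges of $F_i$ are not contained in $[kt-1]$. As $|F_i|\ge K_s-o(n^k)$, the family $F_i$ almost contains the clique. By \eqref{eq:beta}, this contradicts Lemma~\ref{clique}.

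\medskip

Hence no critical sequence exists, and the theorem follows. \qed

\end{document}
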